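\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\Op{\operatorname{Op}}
\newcommand\HS{\operatorname{HS}}
\newcommand\T{{\mathbb T}}
\newcommand\G{{\mathcal G}}
\newcommand\CJ{{\mathcal J}}
\newcommand\CH{{\mathcal H}}
\newcommand\CF{{\mathcal F}}
\newcommand\vf{\varphi}

\begin{document}

\title{From the Plancherel weight to pentagonal cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=Q\ltimes V$ be a locally compact group, with $V$ Abelian, such that $Q$ has a free conull orbit in $\hat V$.
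Gayral and Marie attached a dual unitary $2$-cocycle $\Omega_\omega$ on $G$ to every $\omega\in Z^2(Q,\T)$, computed the
multiplicative unitary of the deformed quantum group and identified the latter with a cocycle bicrossed product.
We give a short proof of their theorem. One affine change of variable shows that the Plancherel weight of $G$ remains
left-invariant for the deformed coproduct, and it yields the multiplicative unitary at the same time.
No star-product and no modular involution of a Galois object has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to produce locally compact quantum groups \cite{KV1,KV2} from a locally compact group $G$ is to conjugate the
coproduct $\Dhat$ of the group von Neumann algebra $W^*(G)$ by a \emph{dual unitary $2$-cocycle}, that is, by a unitary
$\Omega\in W^*(G)\bar\otimes W^*(G)$ with
\begin{equation}
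\label{DCE}
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega).
\end{equation}
De Commer \cite{DC} proved that $\Dhat_\Omega:=\Omega\Dhat(.)\Omega^*$ always admits invariant weights, and that the
multiplicative unitary of the resulting quantum group is
\begin{equation}
\label{DMU}
\hat W_\Omega=(\tilde J\otimes\hat J)\,\Omega\,\hat W^*\,(J\otimes\hat J)\,\Omega^*.
\end{equation}
Here $\hat W$, $J$ and $\hat J$ are explicit operators which depend only on $G$. The difficulty lies in $\tilde J$, the
modular involution of the canonical weight of the Galois object defined by $\Omega$.

For semidirect products $G=Q\ltimes V$ with a free conull dual orbit, Bieliavsky, Gayral, Neshveyev and Tuset
\cite{BGNT1} obtained a dual cocycle from the Kohn--Nirenberg quantization, and showed that it deforms $W^*(G)$ into a
bicrossed product. Gayral and Marie \cite{GM} extended the construction to projective representations. They obtained a
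dual cocycle $\Omega_\omega$ for each $\omega\in Z^2(Q,\T)$, and their main result \cite[Theorem 3.20]{GM} describes
the deformed quantum group as a \emph{cocycle bicrossed product}, with an explicit pentagonal cocycle $\Theta_\omega$.
Their proof goes through \eqref{DMU}. To find $\tilde J$, they compare the star-product of the quantization with a
deformed product on the Fourier algebra, and relate three realizations of the Galois object by means of unbounded
operators. This rests on the analysis of the case $\omega=1$ in \cite{BGNT1}, where the matched pair is obtained by the
reconstruction procedure of Baaj and Skandalis \cite{BS}. The theorem was later generalized in \cite{BGNT2} to
extensions carrying an essentially bijective $1$-cocycle. That paper streamlines the verification of the Galois
property, but it computes the multiplicative unitary along the lines of \cite{BGNT1,GM}.

In the present paper we prove the theorem of \cite{GM} without \eqref{DMU}. The point is that \emph{the left Haar
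weight is not deformed}: it is still the Plancherel weight of $G$. The multiplicative unitary can therefore be read off
from its definition. Concretely, $\Dhat_{\Omega_\omega}(\lambda_{(q,v)})$ is, up to a phase, a translation by $q$ in the
first leg and a translation by another element $r\in Q$ in the second leg. Once $Q$ is identified with its orbit in
$\hat V$, the map $q\mapsto r$ is affine. Taking $r$ as the variable of integration turns
$\Dhat_{\Omega_\omega}(\lambda(f))$ into a convolution operator in the second leg, whose kernel is given by the adjoint
of the multiplicative unitary. This is Proposition \ref{KEY}. The rest of the theorem comes from two identities in the
group $Q\ltimes\hat V$.

We use the definitions of \cite{GM}, but no result of \cite{BGNT1,BGNT2,GM}. In particular, the case $\omega=1$ is
proved along with the others. De Commer's theorem serves only to know that a right-invariant weight exists, as the
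statement presupposes, and Remark \ref{NODC} shows how to do without it.

Some of the ingredients are not new. Proposition \ref{OMEGA} is \cite[Theorem 3.9]{GM}, and we rederive it by a
condensed form of the kernel computation made there. Lemma \ref{PENT} verifies directly the identification of the
matched pair found in \cite[Theorem 4.1]{BGNT1}, and the coboundary in its last part is the one of \cite{GM}.
Lemma \ref{CRIT} follows the usual way of proving invariance of a dual weight \cite{KV1,VV}. Finally, Enock and
Vainerman \cite{EV} already observed that the Haar weight is preserved by certain cocycles induced from Abelian
subgroups; see also \cite{FV}.

\section{Generalities}

\subsection{Notations}

Groups are locally compact and second countable, and inner products are linear on the right. Identities between
measurable maps hold almost everywhere. For a group $G$ with left Haar measure $dg$ and modular function $\Delta_G$, we
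write $\lambda$ for the left-regular representation, $W^*(G):=\lambda(G)''$ and
$\Dhat(\lambda_g):=\lambda_g\otimes\lambda_g$. We also need the unitaries
$$
(\CJ f)(g):=\Delta_G(g)^{-1/2}f(g^{-1}),\qquad(\hat Wf)(g_1,g_2):=f(g_2g_1,g_2).
$$

\subsection{The Plancherel weight}

For $h\in C_c(G)$, let $R_h\in W^*(G)'$ be the operator $f\mapsto f\ast h$ on $L^2(G)$. Let $\hat\vf$ be the Plancherel
weight of $W^*(G)$, let $\mathfrak N:=\{T\in W^*(G):\hat\vf(T^*T)<\infty\}$ and let $\hat\Lambda:\mathfrak N\to L^2(G)$
be the usual GNS map. Since $\hat\vf$ is the normal semi-finite faithful weight of the left Hilbert algebra $C_c(G)$, it
has the following two properties \cite[Chapters VI and VII]{T}.
\begin{enumerate}
\item[(P1)] An element $T\in W^*(G)$ belongs to $\mathfrak N$ if and only if there is $f\in L^2(G)$ such that
$Th=R_hf$ for all $h\in C_c(G)$. In this case $\hat\Lambda(T)=f$.
\item[(P2)] For $T\in\mathfrak N$ there is a sequence $f_n\in C_c(G)$ such that $f_n\to\hat\Lambda(T)$ in $L^2(G)$ and
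$\lambda(f_n)\to T$ strongly, with bounded norms.
\end{enumerate}

Let $\Delta$ be any coproduct on $W^*(G)$. The weight $\hat\vf$ is \emph{left-invariant} for $\Delta$ if
$\hat\vf((\mu\otimes\iota)\Delta(T^*T))=\mu(1)\hat\vf(T^*T)$ for all $T\in\mathfrak N$ and all positive normal
functionals $\mu$. If this holds and $(W^*(G),\Delta)$ is a locally compact quantum group, then its
\emph{multiplicative unitary} $W$ is characterized \cite{KV1,KV2} by
\begin{equation}
\label{MU}
\hat\Lambda\big((\mu\otimes\iota)\Delta(T)\big)=(\mu\otimes\iota)(W^*)\,\hat\Lambda(T),
\quad\forall T\in\mathfrak N,\ \forall\mu\in B(L^2(G))_*.
\end{equation}
It satisfies the pentagonal equation $W_{12}W_{13}W_{23}=W_{23}W_{12}$. It also determines the quantum group: the
algebra is generated by the first leg of $W$, and $\Delta=W^*(1\otimes.)W$.

\begin{lemma}
\label{CRIT}
Let $\Delta$ be a coproduct on $W^*(G)$ and let $W$ be a unitary on $L^2(G\times G)$ such that
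\begin{equation}
\label{CONV}
\Delta(\lambda(f))(\zeta\otimes h)=(1\otimes R_h)\,W^*(\zeta\otimes f),\quad\forall f,h\in C_c(G),\ \forall\zeta\in L^2(G).
\end{equation}
Then $\hat\vf$ is left-invariant for $\Delta$, and \eqref{MU} holds.
\end{lemma}

\begin{proof}
By (P2) and normality of $\Delta$, the relation \eqref{CONV} extends to
\begin{equation}
\label{CONV2}
\Delta(T)(\zeta\otimes h)=(1\otimes R_h)\,W^*(\zeta\otimes\hat\Lambda(T)),\quad\forall T\in\mathfrak N.
\end{equation}
Hence $\big((\mu\otimes\iota)\Delta(T)\big)h=R_h(\mu\otimes\iota)(W^*)\hat\Lambda(T)$, first for
$\mu=\langle\zeta',.\,\zeta\rangle$ and then, by linearity and continuity, for every normal $\mu$. By (P1), this is \eqref{MU}.

Every positive normal functional on $W^*(G)$ has the form $\mu=\langle\zeta,.\,\zeta\rangle$. Take an orthonormal basis
$(e_i)$ of $L^2(G)$ and put $T_i:=(\langle e_i,.\,\zeta\rangle\otimes\iota)\Delta(T)$. Then
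$(\mu\otimes\iota)\Delta(T^*T)=\sum_iT_i^*T_i$, so normality of $\hat\vf$ and \eqref{MU} give
\[
\hat\vf\big((\mu\otimes\iota)\Delta(T^*T)\big)=\sum_i\|\hat\Lambda(T_i)\|^2
=\|W^*(\zeta\otimes\hat\Lambda(T))\|^2=\mu(1)\,\hat\vf(T^*T).\qedhere
\]
\end{proof}

\subsection{Matched pairs and pentagonal cocycles}
\label{MP}

Two closed subgroups $G_1,G_2$ of a group $\Gamma$ form a \emph{matched pair} if they intersect trivially and $G_1G_2$
is conull. Almost every $\gamma\in\Gamma$ then factorizes as $p_1(\gamma)p_2(\gamma)$ with $p_j(\gamma)\in G_j$. The
pentagonal transformation of the pair \cite{BS,BSV1} is
$$
w_\Gamma(\gamma_1,\gamma_2):=\big(\gamma_1\,p_1(p_2(\gamma_1)^{-1}\gamma_2),\;p_2(\gamma_1)^{-1}\gamma_2\big).
$$
Let $w$ be $w_\Gamma$, or its transport to $X\times X$ by a measure class isomorphism $X\to\Gamma$, and let $d_w$ be
its Radon--Nikodym derivative. A measurable function $\Theta:X\times X\to\T$ is a \emph{pentagonal $2$-cocycle} if the
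unitary
\begin{equation}
\label{WT}
W_\Theta\Phi:=\Theta\,d_w^{1/2}\,(\Phi\circ w),\quad\Phi\in L^2(X\times X),
\end{equation}
satisfies the pentagonal equation. The \emph{cocycle bicrossed product} defined by $(G_1,G_2)$ and $\Theta$ is the
locally compact quantum group with multiplicative unitary $W_\Theta$ \cite{VV,BSV2}. The group $H^2(w,\T)$ is the
quotient of the group of pentagonal $2$-cocycles by the trivial ones, which are the functions
$(\alpha\otimes\alpha)/((\alpha\otimes\alpha)\circ w)$ with $\alpha:X\to\T$ measurable.

\subsection{The class of groups}

From now on $G=Q\ltimes V$, where $V$ is Abelian and $(q,v)(q',v')=(qq',v+qv')$. With $|q|$ the modulus of $q$ on $V$,
we have $dg=|q|^{-1}dq\,dv$ and $\Delta_G(q,v)=\delta(q):=|q|^{-1}\Delta_Q(q)$. The pairing of $\hat V$ with $V$ is
written $e^{i\langle\xi,v\rangle}$. The dual action, denoted by $q^\flat\xi$ in \cite{GM}, is written $q\xi$ here.
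Thus $e^{i\langle q\xi,v\rangle}=e^{i\langle\xi,q^{-1}v\rangle}$ and $d(q\xi)=|q|^{-1}d\xi$.

\begin{assumption}
For some $\xi_0\in\hat V$, the orbit map $\phi:Q\to\hat V$, $q\mapsto q\xi_0$, is a measure class isomorphism.
\end{assumption}

Since $\phi(qq')=q\phi(q')$, uniqueness of the Haar measure allows us to normalize $dq$ so that $\phi$ carries
$d\nu(q):=|q|^{-1}dq$ to $d\xi$. We put
$$
s(\xi):=\phi^{-1}(\xi_0+\xi),\qquad\xi\diamond\xi':=\xi+s(\xi)\xi'.
$$
Applying $\phi$ to both sides, we see that
\begin{equation}
\label{SS}
s(\xi\diamond\xi')=s(\xi)s(\xi').
\end{equation}

Let $X:=Q\times\hat V$, with the measure $d\nu(q)\,d\xi$. Its points are written $x_j=(q_j,\xi_j)$, and we set
$qx_j:=(qq_j,q\xi_j)$ and $s_j:=s(\xi_j)$. \emph{We identify $L^2(G)$ with $L^2(X)$} through the unitary partial Fourier
transform
$$
(\CF_Vf)(q,\xi)=\hat f(q,\xi):=\int_Ve^{-i\langle\xi,v\rangle}f(q,v)\,dv.
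$$
For $F\in L^2(X)$ and $\Phi\in L^2(X\times X)$, the definitions of $\lambda$, $\CJ$ and $\hat W$ become
\begin{align}
\label{LF}
(\lambda_{(q,v)}F)(x_1)&=|q|\,e^{-i\langle\xi_1,v\rangle}F(q^{-1}x_1),\\
\label{JF}
(\CJ F)(q,\xi)&=|q|\,\delta(q)^{-1/2}F(q^{-1},-q^{-1}\xi),\\
\label{WF}
(\hat W\Phi)(x_1,x_2)&=|q_2|^{-1}\,\Phi(q_2x_1;q_2,\xi_2-q_2\xi_1).
\end{align}
In particular $\lambda(V)''=L^\infty(\hat V)$, and $\Dhat(u)(\xi_1,\xi_2)=u(\xi_1+\xi_2)$ for $u\in L^\infty(\hat V)$.
For $h\in C_c(G)$ we also have
\begin{equation}
\label{RF}
\big((1\otimes R_h)\Phi\big)(x_1,x_2)=\int_Q\Phi(x_1;r,\xi_2)\,\hat h(r^{-1}x_2)\,dr.
\end{equation}
Indeed, for $\Phi=\zeta\otimes\hat f$ with $f\in C_c(G)$ this follows from \eqref{LF}, because $R_hf=\lambda(f)h$.
Both sides are $L^2$-continuous in $\Phi$, since $|\hat h(q,\xi)|$ is dominated by a bounded compactly supported
function of $q$.

\section{The deformed quantum group}

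We fix $\omega\in Z^2(Q,\T)$, that is, a Borel function $\omega:Q\times Q\to\T$ such that
\begin{equation}
\label{CE}
\omega(a,b)\,\omega(ab,c)=\omega(b,c)\,\omega(a,bc),\quad\forall a,b,c\in Q.
\end{equation}
As in \cite{GM}, we rescale $\omega$ by a constant so that $\omega(e,e)=1$, and hence $\omega(q,e)=1$ for all $q$. We put
$\tilde\omega(\xi,\xi'):=\omega(s(\xi),s(\xi'))$.

\subsection{The dual $2$-cocycle}

This subsection only puts the definition of $\Omega_\omega$ in closed form. A reader who takes \eqref{OF} as the
definition needs just the last paragraph of the proof below.

The construction of \cite{GM} starts from the projective representation on $\CH:=L^2(Q,\nu)$ given by
$$
(\pi_\omega(q,v)\zeta)(a):=|q|^{1/2}\,e^{-i\langle\phi(a),v\rangle}\,\omega(q,q^{-1}a)\,\zeta(q^{-1}a).
$$
Its Duflo--Moore operator $D$ is the multiplication by $\delta^{-1}$, since the Plancherel formula for $V$ gives
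$$
\int_G|\langle\zeta_1,\pi_\omega(g)\zeta_2\rangle|^2dg=\iint|\zeta_1(a)|^2|\zeta_2(q^{-1}a)|^2\,d\nu(a)\,dq
=\|\zeta_1\|^2\,\|\delta^{-1/2}\zeta_2\|^2.
$$
For $f\in C_c(G)$ and $\zeta_1,\zeta_2\in C_c(Q)$, the quantization map is defined by
$$
\langle\zeta_1,\Op_\omega(f)\zeta_2\rangle:=\int_Gf(g)\,\overline{(\pi_\omega(g)^*\zeta_1)(e)}\,
\Big(\int_Q\pi_\omega(g)^*\zeta_2\,d\nu\Big)\,dg.
$$
By Fubini's theorem, $\Op_\omega(f)$ has the kernel
$(a,b)\mapsto\overline\omega(a,a^{-1}b)\,\hat f(a,\phi(a)-\phi(b))$, so $\Op_\omega$ extends to a unitary
$L^2(G)\to\HS(\CH)$. The Galois map is the isometry $\tilde\G_\omega$ of $L^2(G\times G)$ such that
$$
\tilde\G_\omega(f_1\otimes f_2)(g,.)=\Op_\omega^*\big(\pi_\omega(g)\Op_\omega(f_1)D^{-1/2}\pi_\omega(g)^*\Op_\omega(f_2)\big)
$$
whenever the operators $\Op_\omega(f_j)D^{-1/2}$ are bounded. Finally,
$$
\Omega_\omega:=(\CJ\otimes\CJ)\,\tilde\G_\omega^*\,(1\otimes\CJ)\,\hat W.
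$$

\begin{proposition}
\label{OMEGA}
For $\Phi\in L^2(X\times X)$ we have
\begin{equation}
\label{OF}
(\Omega_\omega\Phi)(x_1,x_2)=|s_1|^{-1}\,\tilde\omega(\xi_1,\xi_2)\,\Phi(x_1,s_1x_2).
\end{equation}
This operator belongs to $L^\infty(\hat V)\bar\otimes W^*(G)$ and is a dual unitary $2$-cocycle.
\end{proposition}

\begin{proof}
By \eqref{JF}, for $F\in L^2(X)$ the kernel of $\Op_\omega(\CJ F)$ is
\begin{equation}
\label{KF}
k_F(a,b)=|a|\,\delta(a)^{-1/2}\,\overline\omega(a,a^{-1}b)\,F\big(a^{-1},\phi(a^{-1}b)-\xi_0\big).
\end{equation}
Take $F_1,F_2$ in the dense subspace where $k_F\in C_c(Q\times Q)$, and let $g=(q_1,v)$. By \eqref{CE} for
$(q_1,q_1^{-1}a,a^{-1}c)$, the kernel of $\pi_\omega(g)\Op_\omega(\CJ F_1)D^{-1/2}\pi_\omega(g)^*$ at $(a,c)$ is
$$
|a|\,\delta(a^{-1}c)^{1/2}\,e^{i\langle\phi(c)-\phi(a),v\rangle}\,\overline\omega(a,a^{-1}c)\,
F_1\big(a^{-1}q_1,\phi(a^{-1}c)-\xi_0\big).
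$$
Composing it with $k_{F_2}$ gives $k_{\Psi(g)}$, where
$$
\Psi:=(1\otimes\CJ)\tilde\G_\omega(\CJ F_1\otimes\CJ F_2)=\hat W\Omega_\omega^*(F_1\otimes F_2)
$$
is seen as a function $G\to L^2(X)$. Using \eqref{CE} for $(a,a^{-1}c,c^{-1}b)$ and cancelling the factor in front of
$F$ in \eqref{KF}, we get, with $a=q_2^{-1}$ and $b=q_2^{-1}s_2$:
\begin{multline*}
\Psi(g)(x_2)=\int_Qe^{i\langle\phi(c)-\phi(a),v\rangle}\,|c|\,\overline\omega(a^{-1}c,c^{-1}b)\\
F_1\big(a^{-1}q_1,\phi(a^{-1}c)-\xi_0\big)\,F_2\big(c^{-1},\phi(c^{-1}b)-\xi_0\big)\,d\nu(c).
\end{multline*}
The integrand is bounded and compactly supported in $c$. The integral is an inverse Fourier transform in the variable
$\xi_1=\phi(c)-\phi(a)$, for which $c=q_2^{-1}t$ with $t:=s(q_2\xi_1)$. Hence, as a function on $X\times X$,
$$
\Psi(x_1,x_2)=|q_2|^{-1}|t|\,\overline\omega(t,t^{-1}s_2)\,F_1(q_2x_1)\,F_2\big(t^{-1}q_2,t^{-1}(\xi_2-q_2\xi_1)\big).
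$$
Comparison with \eqref{WF} gives
$(\Omega_\omega^*\Phi)(x_1,x_2)=|s_1|\,\overline\omega(s_1,s_1^{-1}s(\xi_1+\xi_2))\,\Phi(x_1,s_1^{-1}x_2)$.
By \eqref{SS}, this reads
\begin{equation}
\label{OF*}
(\Omega_\omega^*\Phi)(x_1,s_1x_2)=|s_1|\,\overline{\tilde\omega(\xi_1,\xi_2)}\,\Phi(x_1,x_2).
\end{equation}
This formula defines a unitary, whose adjoint is \eqref{OF}.

By \eqref{LF}, the operator \eqref{OF} is the product of $\tilde\omega\in L^\infty(\hat V\times\hat V)$ with the
function $\xi\mapsto\lambda_{(s(\xi),0)}^*$, so it is a unitary of $L^\infty(\hat V)\bar\otimes W^*(G)$. By \eqref{SS},
the two sides of \eqref{DCE} send $\Phi\in L^2(X^3)$ to
$$
|s_1|^{-2}|s_2|^{-1}\,\Phi(x_1,s_1x_2,s_1s_2x_3)
$$
multiplied by $\omega(s_1,s_2)\omega(s_1s_2,s_3)$ and by $\omega(s_2,s_3)\omega(s_1,s_2s_3)$ respectively. They agree
by \eqref{CE}.
\end{proof}

\subsection{The pentagonal transformation}

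In our notation, the transformation $w$ of $X\times X$ and the function $\Theta_\omega$ considered in \cite{GM} are
\begin{align}
\label{PT}
w(x_1,x_2)&:=\big(q_2x_1;\;s(q_2\xi_1)^{-1}q_2\,s(\xi_1),\;s(q_2\xi_1)^{-1}(\xi_2-q_2\xi_1)\big),\\
\label{TH}
\Theta_\omega(x_1,x_2)&:=\omega\big(s(\xi_1),s(\xi_1)^{-1}s(q_2^{-1}\xi_2)\big)\,
\overline\omega\big(s(q_2\xi_1),s(q_2\xi_1)^{-1}s(\xi_2)\big).
\end{align}
(To compare with the formula for $w$ given there, use $\phi^{-1}(q_2^{-1}\xi_0+\xi_1)=q_2^{-1}s(q_2\xi_1)$.)
In other words, $(x_1',x_2')=w(x_1,x_2)$ is determined by
\begin{equation}
\label{REL}
x_1'=q_2x_1,\qquad s(\xi_1')\,q_2'=q_2\,s(\xi_1),\qquad\xi_1'\diamond\xi_2'=\xi_2.
\end{equation}
Under $\phi$, the middle relation becomes $s(\xi_1')\phi(q_2')=\phi(q_2)+\xi_1'$. So $w$ first replaces $x_1$ by
$q_2x_1$, and then applies to each of $\phi(q_2)$ and $\xi_2$ an affine bijection of $\hat V$ with linear part
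$s(\xi_1')^{-1}$. It is therefore a measure class isomorphism, and $d_w=|q_2|^{-2}|s(\xi_1')|^2$.
The relations \eqref{REL} also imply $\xi_1\diamond(q_2'^{-1}\xi_2')=q_2^{-1}\xi_2$, so that \eqref{SS} gives
\begin{equation}
\label{TH2}
\Theta_\omega(x_1,x_2)=\frac{\tilde\omega(\xi_1,q_2'^{-1}\xi_2')}{\tilde\omega(\xi_1',\xi_2')}.
\end{equation}

\begin{lemma}
\label{PENT}
The subgroups $G_1:=Q$ and $G_2:=(e,\xi_0)Q(e,\xi_0)^{-1}$ of $\Gamma:=Q\ltimes\hat V$ form a matched pair, and $w$ is
the transport of $w_\Gamma$ by a measure class isomorphism $\kappa:X\to\Gamma$. If $\omega$ is a coboundary, then
$\Theta_\omega$ is a trivial pentagonal $2$-cocycle.
\end{lemma}

\begin{proof}
The elements of $G_2$ are the $(t,\xi_0-\phi(t))$ with $t\in Q$, that is, the $\sigma(\xi):=(s(\xi),-\xi)$. Hence
$G_1\cap G_2$ is trivial. Put $\kappa(q,\xi):=q^{-1}\sigma(\xi)\in G_1G_2$. With $t=s(\xi)^{-1}$ we have
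$\kappa(q,\xi)^{-1}=(tq,\xi_0-\phi(t))$. Thus $\kappa$ is a measure class isomorphism and $G_1G_2$ is conull.

In the group $\Gamma$, the relations \eqref{REL} give
$$
q_2\,\sigma(\xi_1)=\sigma(\xi_1')\,q_2',\qquad\sigma(\xi_2)=\sigma(\xi_1')\,\sigma(\xi_2').
$$
Therefore, with $\gamma_j:=\kappa(x_j)$,
\begin{align*}
p_2(\gamma_1)^{-1}\gamma_2&=\sigma(\xi_1)^{-1}q_2^{-1}\sigma(\xi_2)=q_2'^{-1}\sigma(\xi_2')=\kappa(x_2'),\\
\gamma_1\,p_1\big(p_2(\gamma_1)^{-1}\gamma_2\big)&=q_1^{-1}\sigma(\xi_1)\,q_2'^{-1}=(q_2q_1)^{-1}\sigma(\xi_1')=\kappa(x_1').
\end{align*}
This says that $w_\Gamma\circ(\kappa\times\kappa)=(\kappa\times\kappa)\circ w$.

If $\omega$ is a coboundary, then $\tilde\omega(\xi,\xi')=u(\xi)u(\xi')/u(\xi\diamond\xi')$ for a measurable
$u:\hat V\to\T$. Put $\alpha(q,\xi):=u(\xi)/u(q^{-1}\xi)$. Since $q_1'^{-1}\xi_1'=q_1^{-1}\xi_1$, formula \eqref{TH2} gives
\[
\Theta_\omega(x_1,x_2)=\frac{u(\xi_1)\,u(q_2'^{-1}\xi_2')}{u(q_2^{-1}\xi_2)}\,\frac{u(\xi_2)}{u(\xi_1')\,u(\xi_2')}
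=\frac{\alpha(x_1)\,\alpha(x_2)}{\alpha(x_1')\,\alpha(x_2')}.\qedhere
\]
\end{proof}

\subsection{The multiplicative unitary}

Let $W_{\Theta_\omega}$ be the unitary \eqref{WT} built from \eqref{PT} and \eqref{TH}. At this stage we do not need to
know that it satisfies the pentagonal equation.

\begin{proposition}
\label{KEY}
For all $f,h\in C_c(G)$ and $\zeta\in L^2(X)$ we have
$$
\Dhat_{\Omega_\omega}(\lambda(f))(\zeta\otimes\hat h)=(1\otimes R_h)\,W_{\Theta_\omega}^*(\zeta\otimes\hat f).
$$
\end{proposition}

\begin{proof}
For fixed $(x_1,x_2)$, let the variables $q,r\in Q$ be related by
$$
s_1r=q\,s(q^{-1}\xi_1),\quad\mbox{that is,}\quad s_1\phi(r)=\phi(q)+\xi_1.
$$
The second form shows that $q\mapsto r$ is a measure class isomorphism of $Q$, with
\begin{equation}
\label{JAC}
d\nu(r)=|s_1|\,d\nu(q).
\end{equation}
Put $\theta:=\tilde\omega(\xi_1,\xi_2)/\tilde\omega(q^{-1}\xi_1,r^{-1}\xi_2)$. By \eqref{REL}, the map $w$ sends the
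point $(q^{-1}x_1;q,\xi_1\diamond\xi_2)$ to $(x_1;r,\xi_2)$. At the former point we have $d_w^{1/2}=|s_1|/|q|$ and, by
\eqref{TH2}, $\Theta_\omega=\overline\theta$. Hence
\begin{equation}
\label{W*}
(W_{\Theta_\omega}^*\Phi)(x_1;r,\xi_2)=\frac{|q|}{|s_1|}\,\theta\;\Phi(q^{-1}x_1;q,\xi_1\diamond\xi_2).
\end{equation}
On the other hand, $q^{-1}s_1=s(q^{-1}\xi_1)r^{-1}$. So \eqref{OF}, \eqref{LF} and \eqref{OF*} give
\begin{align*}
\big(\Dhat_{\Omega_\omega}(\lambda_{(q,v)})\Phi\big)(x_1,x_2)
&=\frac{|q|^2}{|s_1|}\,\tilde\omega(\xi_1,\xi_2)\,e^{-i\langle\xi_1\diamond\xi_2,v\rangle}\,
(\Omega_\omega^*\Phi)(q^{-1}x_1,q^{-1}s_1x_2)\\
&=|q|\,|r|\,\theta\;e^{-i\langle\xi_1\diamond\xi_2,v\rangle}\,\Phi(q^{-1}x_1,r^{-1}x_2).
\end{align*}
Take $\Phi=\zeta\otimes\hat h$ and integrate against $f(q,v)\,d\nu(q)\,dv$. By Minkowski's inequality, the integral
converges absolutely for almost all $(x_1,x_2)$. Integrating over $v$ and then using \eqref{JAC}, we obtain
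\begin{align*}
\big(\Dhat_{\Omega_\omega}(\lambda(f))(\zeta\otimes\hat h)\big)(x_1,x_2)
&=\int_Q|q|\,|r|\,\theta\;\zeta(q^{-1}x_1)\,\hat f(q,\xi_1\diamond\xi_2)\,\hat h(r^{-1}x_2)\,d\nu(q)\\
&=\int_Q\frac{|q|}{|s_1|}\,\theta\;\zeta(q^{-1}x_1)\,\hat f(q,\xi_1\diamond\xi_2)\,\hat h(r^{-1}x_2)\,dr.
\end{align*}
By \eqref{W*} and \eqref{RF}, this is the value of $(1\otimes R_h)W_{\Theta_\omega}^*(\zeta\otimes\hat f)$ at $(x_1,x_2)$.
\end{proof}

We can now prove the theorem of Gayral and Marie, together with the description of the Haar weight. In the statement we
restore the Fourier transforms, and we write $\Omega$ for the dual cocycle attached to $\omega=1$.

\begin{theorem}
\label{MAIN}
Let $\omega\in Z^2(Q,\T)$. The Plancherel weight is a left Haar weight of the locally compact quantum group
$(W^*(G),\Omega_\omega\Dhat(.)\Omega_\omega^*)$, and the multiplicative unitary is
$$
\hat W_{\Omega_\omega}=(\CF_V^*\otimes\CF_V^*)\,W_{\Theta_\omega}\,(\CF_V\otimes\CF_V)
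=(\CF_V^*\otimes\CF_V^*)\,\Theta_\omega\,(\CF_V\otimes\CF_V)\,\hat W_\Omega.
$$
The function $\Theta_\omega$ is a pentagonal $2$-cocycle, and this quantum group is isomorphic to the cocycle bicrossed
product of $\Theta_\omega$ and of the matched pair $\big(Q,(e,\xi_0)Q(e,\xi_0)^{-1}\big)$ in $Q\ltimes\hat V$.
Finally, $[\omega]\mapsto[\Theta_\omega]$ is a well defined group homomorphism $H^2(Q,\T)\to H^2(w,\T)$.
\end{theorem}

\begin{proof}
Proposition \ref{KEY} and Lemma \ref{CRIT} give the left invariance of $\hat\vf$ and the first formula for
$\hat W_{\Omega_\omega}$. The second formula follows from the first one, applied to $\omega$ and to $1$, because
$W_{\Theta_\omega}=\Theta_\omega W_1$.

Being the multiplicative unitary of a quantum group, $W_{\Theta_\omega}$ satisfies the pentagonal equation. So
$\Theta_\omega$ is a pentagonal $2$-cocycle for $w$, which by Lemma \ref{PENT} is the pentagonal transformation of the
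given matched pair. The deformed quantum group and the cocycle bicrossed product then have the same multiplicative
unitary, hence they are isomorphic.

The map $\omega\mapsto\Theta_\omega$ is multiplicative by \eqref{TH}, and it sends coboundaries to trivial cocycles by
Lemma \ref{PENT}.
\end{proof}

\begin{remark}
Our $\hat W_{\Omega_\omega}$ is equal, and not merely unitarily equivalent, to the operator \eqref{DMU} used in
\cite{GM}. Indeed, \eqref{DMU} is the multiplicative unitary for a GNS map of the left Haar weight which realizes the
given representation of $W^*(G)$ on $L^2(G)$ and has the same modular involution $\hat J$ as $\hat\Lambda$; see
\cite[Section 2.2]{NT}. By uniqueness of the Haar weight, this GNS map is a multiple of $U\hat\Lambda$ for a unitary
$U\in W^*(G)'$ commuting with $\hat J$. Then $U=\hat JU\hat J$ is central. It is a scalar, since
$W^*(G)\simeq L^\infty(\hat V)\rtimes Q\simeq L^\infty(Q)\rtimes Q$ is a factor.
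\end{remark}

\begin{remark}
\label{NODC}
The existence of a right-invariant weight, which we took from \cite{DC}, can be recovered from the above. Write
$\Delta:=\Dhat_{\Omega_\omega}$ and $W:=W_{\Theta_\omega}$. Neither Lemma \ref{CRIT} nor Proposition \ref{KEY} uses such
a weight. The operators $1\otimes R_h$ commute with the range of $\Delta$ and have no common kernel. So, replacing $T$
by $ST$ in \eqref{CONV2}, we get $\Delta(S)=W^*(1\otimes S)W$ for $S\in W^*(G)$. Applying \eqref{MU} twice and using
coassociativity, we then get $W_{23}^*W_{13}^*=W_{12}^*W_{23}^*W_{12}$, which is the pentagonal equation. By
Lemma \ref{PENT} and Subsection \ref{MP}, $W$ is the multiplicative unitary of a cocycle bicrossed product
$(M,W^*(1\otimes.)W)$, where $M'$ consists of the operators $z$ such that $z\otimes1$ commutes with $W$.

It remains to see that $M=W^*(G)$. The inclusion $W^*(G)'\subset M'$ follows from \eqref{CONV}. Conversely, let
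$z\in M'$. Then $z\otimes1$ commutes with the range of $\Delta$, and in particular with the functions
$\Delta(u\circ s)=u(s_1s_2)$ for $u\in L^\infty(Q)$. Hence $z$ commutes with $L^\infty(\hat V)$, and $z\otimes1$ commutes
with $\Omega_\omega$. It therefore commutes with
$\Omega_\omega^*\Delta(\lambda_g)\Omega_\omega=\lambda_g\otimes\lambda_g$, so $z\in W^*(G)'$.
\end{remark}

\begin{remark}
Injectivity of the homomorphism $H^2(Q,\T)\to H^2(w,\T)$ is not part of the theorem of \cite{GM}, where it is left open
in general. It has since been proved in \cite{BGNT2} by means of the Kac exact sequence.
\end{remark}

\end{document}
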